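# Coisotropic actions on compact irreducible Hermitian symmetric spaces by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of coisotropic actions on $\mathrm{Sp}(m)/\mathrm U(m)$, $\mathrm{SO}(2m)/\mathrm U(m)$ and the two exceptional compact Hermitian symmetric spaces, and we correct the original tables. The main tool is a dimension count on the fixed point sets of tori.

## 1. Introduction

This paper gives a new proof of Biliotti's classification of coisotropic actions [Bi, Theorem 1.1].

Let $M$ be a compact irreducible Hermitian symmetric space of a compact simple group $G$, and let $K\subset G$ be a subgroup. All subgroups of compact groups are assumed closed and connected. We call $K$ *coisotropic* if its principal orbits are coisotropic for the Kähler form.

On projective spaces these groups are known from the classification of multiplicity free representations by Kac [Ka], Benson and Ratcliff [BR] and Leahy [Le]. Quadrics were treated in [PT], complex Grassmannians in [BG], and the remaining spaces in [Bi]. The proof in [Bi] descends through chains of maximal subgroups and compares slice representations with the tables of [Ka, BR].

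Avdeev and Petukhov [AP] later solved the problem for all flag varieties of the symplectic and orthogonal groups, which covers the classical part of the theorem below. They also rely on the classification of multiplicity free representations, together with a comparison of nilpotent orbits and Kimelfeld's classification of groups with an open orbit on an isotropic Grassmannian. Niemann [Ni] treated maximal subgroups of exceptional groups.

**Theorem 1.1.** *Let $M$ be $\mathrm{Sp}(m)/\mathrm U(m)$, $\mathrm{SO}(2m)/\mathrm U(m)$ with $m\ge2$, $\mathrm E_7/\mathrm T^1\cdot \mathrm E_6$ or $\mathrm E_6/\mathrm T^1\cdot\mathrm{Spin}(10)$. A proper subgroup $K\subset G$ is coisotropic if and only if it appears, up to conjugation in $G$, in Table 1 or Table 2.*

**Table 1**

| $G$ | $\mathfrak k$ | conditions |
|---|---|---|
| $\mathrm{Sp}(m)$ | $\mathfrak u(m)$ | |
| | $\mathfrak{sp}(k)+\mathfrak{sp}(m-k)$ | $0<k<m$ |
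| | $\mathfrak{sp}(m-1)+\mathfrak u(1)$ | $m\ge2$ |
| | $\mathfrak{sp}(m-2)+\mathfrak{sp}(1)+\mathfrak{sp}(1)$ | $m\ge3$ |
| $\mathrm{SO}(2m)$ | $\mathfrak u(m)$, $\ \mathfrak u(m)'$, $\ \mathfrak{su}(m)'$ | |
| | $\mathfrak{su}(m-1)\subset\mathfrak k\subset\mathfrak u(m-1)+\mathfrak u(1)$ | $\chi(\mathfrak k)\ne0$ |
| | $\mathfrak{so}(p)+\mathfrak{so}(q)$ | $p,q\ge1$, $\ p+q\in\{2m-1,2m\}$ |
| | $\mathfrak{so}(2m-4)+\mathfrak{so}(2)+\mathfrak{so}(2)$, $\ \mathfrak{so}(2m-4)+\mathfrak u(2)$ | $m\ge3$ |
| | $\mathfrak{so}(2m-6)+\mathfrak u(3)$ | $m\ge4$ |
| | $\mathfrak{so}(2m-8)+\mathfrak{spin}(7)$ | $m\ge5$ |
| $\mathrm{SO}(6)$ | $\mathfrak{so}(3)+\mathfrak u(1)\subset\mathfrak u(3)$ | |
| $\mathrm{SO}(8)$ | $\mathfrak g_2$, $\ \mathfrak{spin}(7)$, $\ \mathfrak{spin}(7)'$ | |
| | $\mathfrak{sp}(2)+\mathfrak{sp}(1)$, $\ (\mathfrak{sp}(2)+\mathfrak{sp}(1))'$ | acting on $\mathbb H^2$ |
| | $\tau(\mathfrak{so}(5)+\mathfrak{so}(2))$, $\ \tau(\mathfrak{so}(4)+\mathfrak{so}(3))$, $\ \tau(\mathfrak{so}(4)+\mathfrak{so}(2)+\mathfrak{so}(2))$ | |
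| $\mathrm{SO}(10)$ | $\mathfrak{spin}(7)$, $\ \mathfrak{so}(3)+\mathfrak g_2$ | |
| $\mathrm{SO}(12)$ | $\mathfrak u(2)+\mathfrak{spin}(7)$ | |

**Table 2**

| $G$ | maximal $K$ | further $K$ contained in it |
|---|---|---|
| $\mathrm E_7$ | $\mathrm T^1\cdot\mathrm E_6$ | |
| | $\mathrm{SU}(2)\cdot\mathrm{Spin}(12)$ | $\mathrm T^1\cdot\mathrm{Spin}(12)$, $\ \mathrm{SU}(2)\cdot\mathrm{Spin}(11)$ |
| | $\mathrm{SU}(8)$ | $\mathrm U(7)$, $\ \mathrm{SU}(7)$ |
| $\mathrm E_6$ | $\mathrm T^1\cdot\mathrm{Spin}(10)$ | $\mathrm{Spin}(10)$, $\ \mathrm T^1\cdot\mathrm{Spin}(9)$, $\ \mathrm T^2\cdot\mathrm{Spin}(8)$ |
| | $\mathrm{SU}(2)\cdot\mathrm{SU}(6)$ | $\mathrm T^1\cdot\mathrm{SU}(6)$, $\ \mathrm{SU}(2)\cdot\mathrm U(5)$, $\ \mathrm{SU}(2)\cdot\mathrm{SU}(5)$ |
| | $\mathrm{Sp}(4)$, $\ \mathrm F_4$ | |

A prime denotes conjugation by a reflection of $\mathbb R^{2m}$. The form $\chi$ is the sum of the first $2\lfloor m/2\rfloor$ diagonal entries on $\mathfrak u(m)$. The map $\tau$ is the diagram involution of $\mathfrak{so}(8)$ preserving $\mathfrak u(4)$. The subalgebra $\mathfrak{spin}(7)\subset\mathfrak{so}(8)$ is the irreducible one that is transitive on $\mathrm{SO}(8)/\mathrm U(4)$. Subgroups of exceptional groups are named up to finite coverings.

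Transitive actions are included. By [On] they are those of $\mathfrak{so}(2m-1)$, of $\mathfrak{spin}(7)$ for $m=4$, and of $\mathfrak{su}(2)'$ and $\mathfrak u(2)'$ for $m=2$.

The tables in the arXiv version of [Bi] are not correct as printed. The proof below establishes the following changes.

* Four actions must be removed: $\mathfrak{su}(m)\subset\mathfrak{sp}(m)$; the algebras $\mathfrak{so}(2m-4)+\mathbb R$ with $m\ge3$; the algebra $\mathfrak{su}(m-1)+\mathbb R$ when $m$ is even and it lies in $\mathfrak{su}(m)$; and $\mathrm T^1\cdot\mathrm U(5)\subset\mathrm E_6$.
* The subalgebras $\mathfrak{su}(m)\subset\mathfrak{so}(2m)$ for even $m$, and $\mathfrak{sp}(2)+\mathfrak u(1)\subset\mathfrak u(4)$, are coisotropic only after conjugation by a reflection.
* Several actions must be added: $\mathfrak{so}(p)+\mathfrak{so}(q)$ with $p+q=2m-1$ and $p,q\ge2$; the entries with $\mathfrak{spin}(7)$ or $\mathfrak g_2$ for $m\ge5$; some entries with $m=3,4$; and $\mathrm{SU}(2)\cdot\mathrm{SU}(5)\subset\mathrm E_6$.

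Put $b(K)=\frac12(\dim K+\operatorname{rk}K)$, the dimension of a Borel subgroup $B$ of $K^{\mathbb C}$. Beyond textbook Lie theory we use three results.

**(A)** [HW] *$K$ is coisotropic if and only if $B$ has an open orbit in $M$.* In particular a coisotropic $K$ has $b(K)\ge\dim_{\mathbb C}M$, and every subgroup of $G$ containing it is coisotropic.

**(B)** [Br1, Vi] *If $B$ has an open orbit in $M$, it has finitely many orbits.*

**(C)** [Dy] *The maximal subgroups of $\mathrm E_7$ with $b\ge27$ are $\mathrm{SU}(2)\cdot\mathrm F_4$ and the three in Table 2. Those of $\mathrm E_6$ with $b\ge16$ are the four in Table 2. The only one of $\mathrm F_4$ with $b\ge16$ is $\mathrm{Spin}(9)$.*

Our method is to impose the dimension inequality on the fixed point set of every torus of $K$. For classical $G$ this shrinks the summands of the defining representation, so a few comparisons such as $9<10$ exclude whole infinite families. Apart from symmetric subgroups, the groups that remain are checked by Gaussian elimination. We need neither the classification of multiplicity free representations, nor the lists of maximal subgroups of the classical groups, nor nilpotent orbits, nor Kimelfeld's theorem.

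Section 2 contains the tools. Sections 3 to 6 treat the four types of spaces.

## 2. Preliminaries

Dimensions of $M$ and of its tangent spaces are complex. The function $b$ is additive on products and strictly increasing under proper inclusions. We have
$$b(\mathrm U(k))=\tbinom{k+1}2,\qquad b(\mathrm{Sp}(k))=k(k+1),\qquad b(\mathrm{SO}(n))=\lfloor n^2/4\rfloor .$$

The first lemma is a numerical form of a known fact: fixed components of a torus in a spherical variety are spherical for its centralizer. See [Br2, §7], and compare Luna's localization as presented in [Kn2].

**Lemma 2.1.** *Let $K$ be coisotropic and let a torus $S\subset K$ fix $x\in M$. Then*
$$\dim (T_xM)^S\le b(Z_K(S))-\dim S .$$

*Proof.* Choose $B\supset S$. The component $Y$ of $M^S$ through $x$ is smooth of dimension $\dim(T_xM)^S$. By (B), some $B$-orbit contains an open subset of $Y$. At a point $y$ of this subset,
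$$T_yY\subset(\mathfrak b/\mathfrak b_y)^S=\mathfrak b^S/\mathfrak b_y^S .$$
Here $\mathfrak b^S$ is a Borel subalgebra for $Z_K(S)$, and $\mathfrak b_y^S$ contains $\mathfrak s^{\mathbb C}$. ∎

Let $T$ be a maximal torus of $K$. Call a point $x\in M^T$ *adapted* if no root of $K$ occurs in $T_xM$ together with its negative. This will be visible in each application: either no root occurs, or the nonzero weights lie in an open half-space.

If a root does not occur in $T_xM$, its root vector annihilates $x$. The stabilizer in $K^{\mathbb C}$ of an adapted point therefore contains at least one of any two opposite root groups, and is parabolic. Let $L\supset T$ be its Levi subgroup. The weights of $T_xM$ are invariant under the Weyl group of $L$, so no root of $L$ is among them. This gives the following rule.

> The roots of $L$ are the roots $\alpha$ of $K$ such that neither $\alpha$ nor $-\alpha$ occurs in $T_xM$. The weights of the slice $N=T_xM/T_x(K^{\mathbb C}x)$ are those of $T_xM$, with one copy of each root of $K$ that occurs deleted.

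The group $L$ lies in a Levi subgroup of the stabilizer of $x$ in $G^{\mathbb C}$. So an open Bruhat cell centred at $x$ identifies $T_xM$, $L$-equivariantly, with an open subset of $M$.

**Lemma 2.2.** *Let $x$ be adapted.*

1. *Let $A$ be a vector space spanned by characters of $T$. Let $n(A)$ be the number of weights of $N$ in $A$, with multiplicity, and $r(A)$ the number of positive roots of $L$ in $A$. If $K$ is coisotropic, then $n(A)\le\dim A+r(A)$.*
2. *If a Borel subgroup $B_L$ of $L$ has an open orbit in $N$, then $K$ is coisotropic.*

*Proof.* (1) Apply Lemma 2.1 to the subtorus annihilated by $A$. Then cancel from both sides the roots in $A$ that are tangent to the orbit.

(2) Realize $N$ as an $L$-stable complement to the tangent space of the orbit in $T_xM\subset M$. Let $R$ be the unipotent radical of the opposite parabolic subgroup of $K^{\mathbb C}$. The map $R\times N\to M$ has bijective differential at $(1,0)$. Hence the Borel subgroup $RB_L$ has a dense orbit. ∎

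Part (2) is the easy half of the slice criterion of [HW, Pa]. We apply it in the spirit of Knop's algorithm [Kn1]. Suppose that a maximal unipotent subgroup of $L$ moves a generic vector of $N$ into the span of certain weight vectors, and call their weights *pivots*. If the pivots are linearly independent, then $T^{\mathbb C}$ has an open orbit in that span, so $K$ is coisotropic.

A one-dimensional summand of $N$ contributes its own weight as a pivot. Besides this we need three eliminations.

**(P1)** Let $\mathrm{SL}_a\times\mathrm{SL}_c$ act on $\mathbb C^a\otimes(\mathbb C^c\oplus\mathbb C)$, with weights $\lambda_i+\mu_j$, where $j=0$ labels the last column. Pivots are
$$\lambda_i+\mu_i\quad(1\le i\le\min(a,c)),\qquad \lambda_i+\mu_0\quad(1\le i\le\min(a,c+1)).$$
Indeed, triangular row and column operations diagonalize the $a\times c$ block. Row $c+1$, if present, then clears the entries below it.

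**(P2)** Let $\mathrm{SL}_c$ act on $\Lambda^2(\mathbb C^c\oplus\mathbb C)$, with weights $\mu_i+\mu_j$. Pivots are
$$\mu_{2i-1}+\mu_{2i}\quad(2i\le c),\qquad\mu_{2i-1}+\mu_0\quad(2i-1\le c).$$
Indeed, triangular operations bring the $c\times c$ block to block diagonal form with $2\times2$ blocks. Adding a multiple of row and column $2i-1$ to row and column $2i$ preserves this form and clears the entry $(2i,0)$. For $\Lambda^2\mathbb C^c$ alone, only the first family occurs.

**(P3)** For $\mathrm{SL}_a$ on $\mathbb C^a\oplus(\mathbb C^a)^*$, pivots are the weights of $e_1,e_1^*,e_a^*$. Move the vector into $\mathbb Ce_1$, and then use the triangular matrices in the indices $2,\dots,a$.

The next lemma is due to Hermann [He] and Podestà and Thorbergsson [PT].

**Lemma 2.3.** *If $\mathfrak k$ is the fixed algebra of an involution of $\mathfrak g$, then $K$ is coisotropic.*

*Proof.* View $M$ as an adjoint orbit, so that $\omega_x(u,v)$ is a multiple of $\langle x,[u,v]\rangle$ for $u,v\in\mathfrak g_x^\perp\cong T_xM$. Let $Kx$ be principal and let $u,v$ lie in its normal space $\mathfrak g_x^\perp\cap\mathfrak k^\perp$. Then $w=[u,v]$ lies in $\mathfrak g_x\cap\mathfrak k$, which acts trivially on the normal space. Thus $\langle w,w\rangle=\langle[w,u],v\rangle=0$. The normal space is isotropic, so the orbit is coisotropic. ∎

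Finally we need a standard estimate for irreducible groups. Put $d(n)=\binom{\lceil n/2\rceil}2$, so that $d(2m)=\dim\mathrm{SO}(2m)/\mathrm U(m)$ and $8d(n)\ge n(n-2)$.

**Lemma 2.4.**

1. *A proper irreducible subgroup of $\mathrm{SU}(k)$ has $b\le k(k+2)/4$.*
2. *For $k\ge6$, the proper subgroups of $\mathrm{SU}(k)$ with $b\ge\binom k2-1$ are $\mathrm U(k-1)$ and $\mathrm{SU}(k-1)$.*
3. *If $K\subset\mathrm{Sp}(k)$ is irreducible on $\mathbb H^k$ and $b(K)\ge\binom{k+1}2$, then $K$ is $\mathrm{Sp}(k)$ or $\mathrm U(k)$.*
4. *If $K\subset\mathrm{SO}(n)$ is irreducible on $\mathbb R^n$ and $b(K)\ge d(n)$, then up to conjugation in $\mathrm O(n)$ it is $\mathrm{SO}(n)$, $\mathrm U(n/2)$, $\mathrm{SU}(n/2)$, or one of the following:*
   * *$n=6$: $\ \mathrm{SO}(3)\cdot\mathrm U(1)$;*
   * *$n=7$: $\ \mathrm G_2$;*
   * *$n=8$: $\ \mathrm{Spin}(7)$, $\mathrm{Sp}(2)$, $\mathrm{Sp}(2)\cdot\mathrm U(1)$, $\mathrm{Sp}(2)\cdot\mathrm{Sp}(1)$.*

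*Proof.* We use the familiar smallest degrees given by Weyl's dimension formula. A classical simple group of rank $r$ has $b\le r(r+1)$. An irreducible representation of it of degree $n$, with image other than $\mathrm{SU}(n)$, $\mathrm{SO}(n)$ or $\mathrm{Sp}(n/2)$, has $n\ge2r$. If it is also self-dual, then $n\ge4r$, except for $\mathrm{Spin}(7)$ on $\mathbb C^8$. For the exceptional groups, the pairs ($b$, smallest degree) are $(8,7)$, $(28,26)$, $(42,27)$, $(70,56)$, $(128,248)$. The next degree for $\mathrm G_2$ is $14$.

(1) For simple groups this follows from the bounds just recalled. Otherwise $\mathbb C^k=\mathbb C^p\otimes\mathbb C^q$ with $2\le p\le q$, and $b\le q(q+1)\le k(k+2)/4$.

(2) An invariant subspace of dimension between $2$ and $k-2$ gives $b\le\binom{k-1}2+2$, which is too small. So there is an irreducible summand of dimension $l\ge k-1$. The semisimple part has $b\ge\binom k2-2>k(k+2)/4$, and equals $\mathrm{SU}(l)$ by (1).

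(3), (4) In (3) put $n=2k$. In both cases $b\ge d(n)$.

Suppose $\mathbb C^n$ is reducible. Then $n=2k$ and $K$ is an irreducible subgroup of $\mathrm U(k)$. In (3) the bound forces $K=\mathrm U(k)$. In (4), either $K\supset\mathrm{SU}(k)$, or $\binom k2\le1+k(k+2)/4$ and so $k\le4$. The proper irreducible subgroups of $\mathrm{SU}(k)$ are then $\mathrm{SO}(3)$ for $k=3$, and $\mathrm{SU}(2)$, $\mathrm{SO}(4)$, $\mathrm{Sp}(2)$ for $k=4$. The bound leaves the listed groups.

Suppose $\mathbb C^n$ is irreducible and $K$ is simple, other than $\mathrm{SO}(n)$, $\mathrm{Sp}(n/2)$, $\mathrm G_2\subset\mathrm{SO}(7)$ and $\mathrm{Spin}(7)\subset\mathrm{SO}(8)$. Then $K$ is classical, and
$$r(2r-1)\le d(n)\le b\le r(r+1).$$
So $r\le2$. Rank $2$ would require an irreducible representation of $\mathrm{Sp}(2)$ of degree $8$, and there is none. Rank $1$ gives $\mathrm{SU}(2)\subset\mathrm{Sp}(2)$, which violates the bound in (3).

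In the remaining case, $\mathbb C^n=\mathbb C^p\otimes\mathbb C^q$ with self-dual factors and $2\le p\le q$. Hence
$$pq(pq-2)\le8b\le2p(p+2)+2q(q+2),$$
which forces $p=2$ and $q\le5$. In (3) the second factor is orthogonal, so $q\ge3$ and $b\le2+q^2/4<\binom{q+1}2$. In (4) it is symplectic, and the bound leaves $\mathrm{SO}(4)$ and $\mathrm{Sp}(2)\cdot\mathrm{Sp}(1)$. ∎

## 3. $M=\mathrm{Sp}(m)/\mathrm U(m)$

### 3.1. The groups of Table 1

The first two are symmetric. At the base point the tangent weights are $\epsilon_i+\epsilon_j$ with $i\le j$, and we use (P1).

For $\mathrm{Sp}(m-1)\times\mathrm U(1)$ the pivots are $\epsilon_1+\epsilon_m$ and $2\epsilon_m$. For $\mathrm{Sp}(m-2)\times\mathrm{Sp}(1)^2$ they are $\epsilon_1+\epsilon_{m-1}$, $\epsilon_1+\epsilon_m$, $\epsilon_{m-1}+\epsilon_m$ and, if $m\ge4$, $\epsilon_2+\epsilon_m$. Both sets are independent.

### 3.2. The general case

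Let $K$ be coisotropic and preserve an orthogonal decomposition $\mathbb H^m=V_0\oplus V_1\oplus\dots\oplus V_t$. Let $K_0$ be its image on $V_0\cong\mathbb H^k$, where $k=0$ is allowed. For every $\mathbf n=(n_1,\dots,n_t)$ with $0\le n_i\le\dim_{\mathbb H}V_i$ we have
$$b(K_0)+\sum n_i(n_i+1)\ \ge\ \binom{k+\sum n_i+1}2. \tag{3.1}$$
To see this, apply Lemma 2.1 to the larger group $K_0\times\prod\mathrm{Sp}(V_i)$, with $S$ a maximal torus of $\prod\mathrm{Sp}(\dim V_i-n_i)$. Its centralizer is $S\times K_0\times\prod\mathrm{Sp}(n_i)$, and $k+\sum n_i$ of the $\epsilon_j$ vanish on $S$.

Write $\mathbb H^m=W_1\oplus\dots\oplus W_s$ with $W_i$ irreducible, and let $K_i$ be the image of $K$ on $W_i$. By (3.1) with $\mathbf n=0$ and Lemma 2.4(3), each $K_i$ is a full symplectic or unitary group.

Suppose $K_1=\mathrm U(k)$ and $s\ge2$, and take $V_0=W_1$. The choice $\mathbf n=(1)$ gives $k=1$. The choice $\mathbf n=(1,1)$ would give $5\ge6$, so $s=2$. As $\mathrm U(1)^2$ has $b=2<3$, we get $K=\mathrm U(1)\times\mathrm{Sp}(m-1)$.

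Suppose all $K_i$ are symplectic. If a factor $\mathrm{Sp}(k)$ of $K$ acted on two summands, their sum $V_0$ would give $k(k+1)\ge\binom{2k+1}2$, which is false. So $K=\prod K_i$. With $V_0=0$, the choices $(1,1,1,1)$ and $(2,2,1)$ are impossible, since $8<10$ and $14<15$. Thus $s\le3$, and if $s=3$ then two factors are $\mathrm{Sp}(1)$. This proves the theorem for $\mathrm{Sp}(m)$.

## 4. $M=\mathrm{SO}(2m)/\mathrm U(m)$

The points of $M$ are the orthogonal complex structures on $\mathbb R^{2m}$ with a given orientation. If a torus fixes $x$ and has weights $\epsilon_1,\dots,\epsilon_m$ on $(\mathbb R^{2m},x)$, its weights on $T_xM$ are $\epsilon_i+\epsilon_j$ with $i<j$. Changing an even number of signs gives another fixed point.

An $\mathrm O(2m)$-conjugacy class consists of the $\mathrm{SO}(2m)$-classes of $K$ and $K'$. These coincide if an element of determinant $-1$ normalizes $K$. We mention $K'$ only when it matters.

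### 4.1. The fixed point case

Let $\mathrm{SU}(m-1)\subset K\subset\mathrm U(m-1)\times\mathrm U(1)$. This family is stable under conjugating the last complex coordinate. At the base point $N=\Lambda^2(\mathbb C^{m-1}\oplus\mathbb C)$.

On the diagonal torus of $\mathrm U(m)$, the $m-1$ pivots of (P2) form a basis of the annihilator of the vector
$$\epsilon_i=(-1)^{i+1}\quad(i<m),\qquad\epsilon_m=-1 .$$
The forms in this annihilator that vanish on the diagonal of $\mathfrak{su}(m-1)$ are the multiples of $\chi$. So if $\chi(\mathfrak k)\ne0$, the pivots remain independent on $T$, and $K$ is coisotropic.

If $\chi(\mathfrak k)=0$, the Pfaffian of the upper left block of size $2\lfloor m/2\rfloor$ is a nonconstant invariant on the open set $N\subset M$, and $K$ is not coisotropic. The same Pfaffian excludes $\mathrm{SU}(m)$ for even $m$.

The group $\mathrm{SU}(m)'$ contains the member of the family defined by $\epsilon_m=\epsilon_1+\dots+\epsilon_{m-1}$, on which $\chi\ne0$. So it is coisotropic. For odd $m$ it is conjugate to $\mathrm{SU}(m)$. The groups $\mathrm U(m)$ and $\mathrm U(m)'$ are symmetric.

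For $\mathrm{SO}(3)\cdot\mathrm U(1)\subset\mathrm U(3)$, the slice is the space of binary quadratic forms under $\mathrm{GL}_2$. Completing the square shows that a Borel subgroup has an open orbit.

### 4.2. The case of a product

The groups $\mathrm{SO}(p)\times\mathrm{SO}(2m-p)$ are symmetric. For each group in the next table, with $a\ge1$, choose $x$ so that the $\epsilon_i$ are $\lambda_1,\dots,\lambda_a$ for $\mathrm{SO}(2a)$, followed by $\mu_0,\dots,\mu_c$. Deleting the roots leaves $N=\mathbb C^a\otimes(\mathbb C^c\oplus\mathbb C)$, plus a line of weight $\nu$ where indicated.

| $K$ | $c$ | choice of weights | $\nu$ |
|---|---|---|---|
| $\mathrm{SO}(2a)\times\mathrm{SO}(2c+1)$ | $c$ | $\mu_0=0$ | none |
| $\mathrm{SO}(2a)\times\mathrm{SO}(2)^2$ | 1 | | $\mu_0+\mu_1$ |
| $\mathrm{SO}(2a)\times\mathrm U(3)$ | 2 | $\mathbb C^3$ has weights $-\mu_0,\mu_1,\mu_2$ | $\mu_1+\mu_2$ |
| $\mathrm{SO}(2a)\times\mathrm{Spin}(7)$ | 3 | $\mu_0=\mu_1+\mu_2+\mu_3$ | none |

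By (P1) the pivots are independent as soon as $\mu_0-\mu_1,\dots,\mu_0-\mu_c$ and $\nu$ are. This holds in every row. The group $\mathrm{SO}(2a)\times\mathrm U(2)$ contains the second row.

The same computation handles the small cases.

* For $\mathrm{Spin}(7)\subset\mathrm{SO}(10)$, take $a=1$ and $\lambda_1=0$ in the last row. The pivots are $\mu_0,\mu_1$.
* For $\mathrm U(2)\times\mathrm{Spin}(7)$, take $a=2$ and $\nu=\lambda_1+\lambda_2$. Modulo $\lambda_1+\mu_0$ and $\lambda_2+\mu_0$, the other pivots are $\mu_1-\mu_0$, $\mu_2-\mu_0$, $-2\mu_0$.
* For $\mathrm G_2$, take the weights $0,\mu_0,\mu_1,\mu_2$ with $\mu_0=\mu_1+\mu_2$. The slice is a line of weight $\mu_0$.
* For $\mathrm{SO}(3)\times\mathrm G_2$, add a weight $\lambda_1$. The pivots are $\mu_0$, $\lambda_1+\mu_0$, $\lambda_1+\mu_1$.

In each case the pivots are independent.

For $\mathrm U(2)'\times\mathrm{Spin}(7)$, the roots of the first factor are $\pm(\lambda_1+\lambda_2)$. The four weights $\lambda_i+\mu_j$ with $j=0,1$ span a three-dimensional space containing no root of $L$. By Lemma 2.2(1) this group is not coisotropic.

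### 4.3. The case of triality

Let $m=4$. Both classes of $\mathfrak{spin}(7)$ and of $\mathfrak{sp}(2)+\mathfrak{sp}(1)$ are symmetric, being images of $\mathfrak{so}(7)$ and $\mathfrak{so}(5)+\mathfrak{so}(3)$ under automorphisms.

Let $\mathfrak h$ be $\mathfrak{so}(5)+\mathfrak{so}(2)$, $\mathfrak{so}(4)+\mathfrak{so}(3)$ or $\mathfrak{so}(4)+\mathfrak{so}(2)+\mathfrak{so}(2)$. It is coisotropic by §4.2, and so is $\tau(\mathfrak h)$, because $\tau$ induces an automorphism of $M$. The algebra $\tau(\mathfrak h)$ acts on $\mathbb R^8$ as $\mathfrak h$ acts on half-spinors. Up to $\mathrm O(8)$, the three groups are therefore
$$\mathrm{Sp}(2)\cdot\mathrm U(1),\qquad(\mathrm{Sp}(1)\times\mathrm{Sp}(1))\cdot\mathrm{Sp}(1),\qquad\mathrm U(2)\times\mathrm U(2).$$

The other class $\tau(\mathfrak h)'$ acts on $M$ as $\mathfrak h$ acts on the quadric in $\mathbb P(\mathbb C^8)$. Since $\mathbb R^8$ has three $\mathfrak h$-summands, this quadric is $q_1+q_2+q_3=0$ with each $q_i$ invariant. The nonconstant invariant $q_1/q_2$ excludes $\tau(\mathfrak h)'$.

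### 4.4. The general case

It remains to show that a proper coisotropic $K$ is $\mathrm O(2m)$-conjugate to a group examined above. Every proper subgroup of $\mathrm{SO}(4)$ has been examined, so let $m\ge3$.

Suppose $K$ preserves an orthogonal decomposition $\mathbb R^{2m}=V_0\oplus\dots\oplus V_t$, with image $K_0$ on $V_0$. The proof of (3.1), with $\mathrm{SO}$ in place of $\mathrm{Sp}$, gives
$$b(K_0)+\sum\lfloor n_i^2/4\rfloor\ \ge\ d\Big(\dim V_0+\sum n_i\Big) \tag{4.1}$$
whenever $0\le n_i\le\dim V_i$ and $n_i\equiv\dim V_i\pmod 2$.

Also, on $T$ we have
$$\epsilon_i\ne\pm\epsilon_j\qquad(i\ne j). \tag{4.2}$$
Otherwise, using a third sign to fix the orientation, we would find a $T$-fixed point with a zero tangent weight. This contradicts Lemma 2.1 for $S=T$.

Write $\mathbb R^{2m}=W_1\oplus\dots\oplus W_s$ with $W_i$ irreducible. Let $K_i$ be the image of $K$ on $W_i$, and put $P=\prod K_i$. If $s=1$, Lemma 2.4(4) applies, and (4.2) removes $\mathrm{Sp}(2)$. All other groups in that list have been examined. So let $s\ge2$.

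**Step 1: every $K_i$ is $\mathrm{SO}(W_i)$.** With $V_0=0$, the following choices violate (4.1).

| $\mathbf n$ | $(1,1,1,1)$ | $(2,2,1,1)$ | $(2,2,2,2)$ | $(3,3,2)$ | $(4,4,2)$ |
|---|---|---|---|---|---|
| the two sides | $0<1$ | $2<3$ | $4<6$ | $5<6$ | $9<10$ |

The first three exclude any decomposition into four nonzero invariant subspaces. The last two then show that the dimensions of the $W_i$ are $(p,q)$, $(p,q,1)$ or $(p,2,2)$.

**Step 2: $K_1\ne\mathrm{SO}(W_1)$ and $\dim W_1$ is odd.** Take $V_0=W_1$. The choice $\mathbf n=(1)$ and Lemma 2.4(4) give $K_1=\mathrm G_2$. The choices $(5)$ and $(2,1)$ are impossible, since $14<15$ and $9<10$. Hence $K$ is $\mathrm G_2\subset\mathrm{SO}(8)$ or $\mathrm G_2\times\mathrm{SO}(3)\subset\mathrm{SO}(10)$.

**Step 3: $K_1\ne\mathrm{SO}(W_1)$ and $\dim W_1=2k$.** Here $k\ge2$. Take $V_0=W_1$. The choice $\mathbf n=(2)$ gives $b(K_1)\ge\binom{k+1}2-1$. By Lemma 2.4(4), $K_1$ is $\mathrm U(k)$, $\mathrm{SU}(k)$ or $\mathrm{Spin}(7)$. If $k=m-1$, then $K$ belongs to the family of §4.1, or is $\mathrm{Spin}(7)$ or $\mathrm{Spin}(7)\times\mathrm{SO}(2)$.

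Let $k\le m-2$. The choice $\mathbf n=(4)$ gives $b(K_1)\ge\binom{k+2}2-4$, and (4.2) excludes $\mathrm{SU}(2)$. So $K_1$ is $\mathrm U(2)$, $\mathrm U(3)$ or $\mathrm{Spin}(7)$. For these three groups the choices $(2,2)$ and $(3,1)$ are impossible, since $5<6$, $8<10$ and $14<15$ respectively. Thus $s=2$.

Now $K_2$ is $\mathrm{SO}(W_2)$ or one of the same three groups. The bound $b(P)\ge d(2m)$ fails for $\mathrm U(2)\times\mathrm U(3)$, $\mathrm U(3)^2$, $\mathrm U(3)\times\mathrm{Spin}(7)$ and $\mathrm{Spin}(7)^2$, since $9<10$, $12<15$, $18<21$ and $24<28$. Hence $P$ is $K_1\times\mathrm{SO}(W_2)$, $\mathrm U(2)^2$ or $\mathrm U(2)\times\mathrm{Spin}(7)$.

**Step 4: $K\ne P$.** Every $P$ found above has been examined. If $K\ne P$, then two of the $\mathfrak k_i$ have isomorphic simple ideals or both have a centre. This leaves four possibilities.

* $P=\mathrm{SO}(2)^3$, $\mathrm{SO}(4)\times\mathrm{SO}(3)$ or $\mathrm U(2)^2$. Then $b(K)<b(P)=\dim M$.
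* $P=\mathrm{SO}(4)\times\mathrm U(2)$. Then $b(K)\le5<6$.
* $P=\mathrm{SO}(p)\times\mathrm{SO}(2)^2$ with $p\ge4$. Take the two planes as $V_0$ and $\mathbf n=(4)$. Then $b(K_0)=1$, and (4.1) reads $5\ge6$.
* $P=\mathrm{SO}(m)^2$. A diagonal $\mathrm{SO}(m)$ has $b<\binom m2$. So $m=4$ and exactly one simple factor acts on both summands. This is the group $(\mathrm{Sp}(1)\times\mathrm{Sp}(1))\cdot\mathrm{Sp}(1)$ of §4.3.

This proves the theorem for $\mathrm{SO}(2m)$.

## 5. $M=\mathrm E_7/\mathrm T^1\cdot\mathrm E_6$

The maximal groups in Table 2 are symmetric, hence coisotropic. A coisotropic $K$ has $b(K)\ge27$, so it lies in one of the groups in (C).

We specify a point of $M$ by a nonzero Cartan element on which the roots of $G$ take the values $0,\pm1$. The tangent weights are the roots with value $1$. In the tables below, the pivots listed are independent, and the inequalities record $n(A)>\dim A+r(A)$.

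### 5.1. The cases $K\subset\mathrm T^1\cdot\mathrm E_6$ and $K\subset\mathrm{SU}(2)\cdot\mathrm F_4$

In the second case, the centralizer of a circle in $\mathrm{SU}(2)$ is a proper Levi subgroup containing $\mathrm F_4$, hence is $\mathrm T^1\cdot\mathrm E_6$. So we may assume $\mathrm F_4\subset\mathrm E_6$.

At the fixed point of $\mathrm E_6$, the tangent space is $\mathbb C\oplus\mathbb C^{26}$ as an $\mathrm F_4$-module. A maximal torus $S$ of $\mathrm F_4$ fixes a three-dimensional subspace. For each of $\mathrm E_6$, $\mathrm T^1\cdot\mathrm F_4$ and $\mathrm{SU}(2)\cdot\mathrm F_4$, the right side of Lemma 2.1 is at most $2$. These groups and their subgroups are excluded.

A coisotropic $K\subset\mathrm T^1\cdot\mathrm E_6$ projects to a subgroup of $\mathrm E_6$ with $b\ge26$. By (C) this is $\mathrm E_6$, $\mathrm F_4$ or $\mathrm T^1\cdot\mathrm{Spin}(10)$. The only proper subgroup still to consider is thus $\mathrm T^2\cdot\mathrm{Spin}(10)$. It is conjugate into $\mathrm{SU}(2)\cdot\mathrm{Spin}(12)$, because all root subsystems $D_5\subset E_7$ are conjugate.

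### 5.2. The case $K\subset\mathrm{SU}(2)\cdot\mathrm{Spin}(12)$

The image of $K$ in $\mathrm{SO}(12)$ has $b\ge25$. An invariant subspace of dimension between $3$ and $9$ would give $b\le22$. So the image preserves a plane, or it is $\mathrm{SO}(11)$ or $\mathrm{SO}(12)$ by Lemma 2.4(4).

Let $\pm2\delta$ and $\pm\epsilon_i\pm\epsilon_j$ be the roots of the two factors, and put $\sigma=\frac12(\epsilon_1+\dots+\epsilon_6)$. At the point $\epsilon_i=\frac12$, $\delta=0$, the tangent weights are
$$\epsilon_i+\epsilon_j\quad(i<j),\qquad\sigma-\epsilon_i\pm\delta .$$

| $K$ | relation on $T$ | outcome |
|---|---|---|
| $\mathrm T^1\cdot\mathrm{Spin}(12)$ | | (P1): pivots $\sigma-\epsilon_1\pm\delta$, $\ \sigma-\epsilon_2+\delta$ |
| $\mathrm{SU}(2)\cdot\mathrm{Spin}(11)$ | $\epsilon_6=0$ | (P1): pivots $\sigma\pm\delta$, $\ \sigma-\epsilon_1+\delta$, $\ \sigma-\epsilon_2-\delta$ |
| $\mathrm{Spin}(12)$ | $\delta=0$ | $A=\langle\sigma-\epsilon_1\rangle$: $\ 2>1+0$ |
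| $\mathrm T^1\cdot\mathrm{Spin}(11)$ | $\epsilon_6=0$ | $A=\langle\epsilon_1,\sigma,\delta\rangle$: $\ 4>3+0$ |
| $\mathrm{SU}(2)\cdot\mathrm{Spin}(10)\cdot\mathrm{Spin}(2)$ | | $A=\langle\epsilon_1,\epsilon_2,\epsilon_6,\sigma,\delta\rangle$: $\ 8>5+2$ |

In the last row $\epsilon_6$ belongs to $\mathrm{Spin}(2)$. Every proper candidate other than the first two lies in one of the last three groups.

### 5.3. The case $K\subset\mathrm{SU}(8)$

By Lemma 2.4(2), the proper candidates are $\mathrm U(7)$ and $\mathrm{SU}(7)$. It suffices to show that the smaller one is coisotropic.

At the point $\frac14(-1,\dots,-1,3,3)$, with $\eta=\epsilon_7+\epsilon_8$, the tangent weights are
$$\epsilon_7-\epsilon_i,\quad\epsilon_8-\epsilon_i\quad(i\le6),\qquad\eta+\epsilon_i+\epsilon_j\quad(i<j\le6).$$
Take the $\mathrm{SU}(7)$ with $\epsilon_6=0$. Then $N=\mathbb C^2\oplus\Lambda^2(\mathbb C^5\oplus\mathbb C)$ under $\mathrm{SL}_2\times\mathrm{SL}_5$. The pivots are
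$$\epsilon_7,\quad\eta+\epsilon_1+\epsilon_2,\quad\eta+\epsilon_3+\epsilon_4,\quad\eta+\epsilon_1,\quad\eta+\epsilon_3,\quad\eta+\epsilon_5 .$$
Since $\sum\epsilon_i=0$, these six forms have no common nonzero zero on $\mathfrak t$. So they are independent.

## 6. $M=\mathrm E_6/\mathrm T^1\cdot\mathrm{Spin}(10)$

We proceed as in Section 5, now with $b(K)\ge16$. The Cartan elements used there fall into two opposite classes for $\mathrm E_6$. They give $M$ with opposite Kähler forms, which does not affect coisotropy.

### 6.1. The case $K\subset\mathrm T^1\cdot\mathrm{Spin}(10)$

The image of $K$ in $\mathrm{SO}(10)$ has $b\ge15$. An invariant subspace of dimension between $3$ and $7$ would give $b\le14$. So there is an irreducible summand of dimension at least $8$. By Lemma 2.4(4), the image is $\mathrm{SO}(10)$, $\mathrm{SO}(9)$, $\mathrm{SO}(8)\times\mathrm{SO}(2)$, $\mathrm{SO}(8)$ or $\mathrm U(5)$.

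Let $\delta$ be the weight of $\mathrm T^1$ on the half-spin summand of $\mathfrak e_6^{\mathbb C}$ with highest weight $\sigma=\frac12(\epsilon_1+\dots+\epsilon_5)$. At the point $\epsilon_i=\frac12$, $\delta=-\frac14$, the tangent weights are
$$\epsilon_i+\epsilon_j\quad(i<j),\qquad\sigma+\delta,\qquad\sigma-\epsilon_i-\delta .$$

| $K$ | relation on $T$ | outcome |
|---|---|---|
| $\mathrm{Spin}(10)$ | $\delta=0$ | (P1): pivots $\sigma$, $\ \sigma-\epsilon_1$ |
| $\mathrm T^1\cdot\mathrm{Spin}(9)$ | $\epsilon_5=0$ | (P1): pivots $\sigma\pm\delta$, $\ \sigma-\epsilon_1-\delta$ |
| $\mathrm T^2\cdot\mathrm{Spin}(8)$ | | (P3): pivots $\epsilon_1+\epsilon_5$, $\ \sigma+\delta$, $\ \sigma-\epsilon_i-\delta$ for $i=1,4,5$ |
| $\mathrm{Spin}(9)$ | $\epsilon_5=\delta=0$ | $A=\langle\sigma\rangle$: $\ 2>1+0$ |
| any $\mathrm T^1\cdot\mathrm{Spin}(8)$ | one relation between $\epsilon_5$ and $\delta$ | $A=\langle\epsilon_1,\epsilon_5,\sigma,\delta\rangle$: $\ 4>3+0$ |
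| $\mathrm T^1\cdot\mathrm U(5)$ | | $A=\langle\sigma+\delta,\ \epsilon_i+\epsilon_j\ (i\le3<j)\rangle$: $\ 10>5+4$ |

In the last row, the ten weights are the seven displayed and $\sigma-\epsilon_i-\delta$ for $i\le3$. Every proper candidate other than the first three lies in one of the last three groups.

### 6.2. The case $K\subset\mathrm{SU}(2)\cdot\mathrm{SU}(6)$

The projection of $K$ to $\mathrm{SU}(6)$ has $b\ge14$. By Lemma 2.4(2) it is $\mathrm{SU}(6)$, $\mathrm U(5)$ or $\mathrm{SU}(5)$. As $b(K)\ge16$, the proper candidates are the three in Table 2, together with $\mathrm{SU}(6)$ and $\mathrm T^1\cdot\mathrm U(5)$. The last was excluded in §6.1, since all root subsystems $A_4\subset E_6$ are conjugate.

Let $\pm2\delta$ be the roots of $\mathrm{SU}(2)$ and put $\eta=\delta+\epsilon_6$. At the point $\delta=\frac12$, $\epsilon=\frac16(-1,\dots,-1,5)$, the tangent weights are
$$2\delta,\qquad\epsilon_6-\epsilon_i\quad(i\le5),\qquad\eta+\epsilon_i+\epsilon_j\quad(i<j\le5).$$

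For $\mathrm{SU}(6)$ the weight $2\delta$ vanishes, so Lemma 2.1 with $S=T$ excludes it.

For $\mathrm T^1\cdot\mathrm{SU}(6)$ we have $N=\mathbb C\oplus\Lambda^2\mathbb C^5$, with independent pivots $2\delta$, $\eta+\epsilon_1+\epsilon_2$, $\eta+\epsilon_3+\epsilon_4$.

For $\mathrm{SU}(2)\cdot\mathrm{SU}(5)$, take $\epsilon_5=0$. Then $N=\mathbb C\oplus\Lambda^2(\mathbb C^4\oplus\mathbb C)$, with independent pivots
$$\epsilon_6,\quad\eta+\epsilon_1+\epsilon_2,\quad\eta+\epsilon_3+\epsilon_4,\quad\eta+\epsilon_1,\quad\eta+\epsilon_3 .$$
So this group is coisotropic, and so is $\mathrm{SU}(2)\cdot\mathrm U(5)$.

### 6.3. The cases $K\subset\mathrm{Sp}(4)$ and $K\subset\mathrm F_4$

A reducible subgroup of $\mathrm{Sp}(4)$ has $b\le14$. An irreducible one with $b\ge16$ is $\mathrm{Sp}(4)$ itself, by Lemma 2.4(3). By (C), a proper subgroup of $\mathrm F_4$ with $b\ge16$ lies in $\mathrm{Spin}(9)\subset\mathrm{Spin}(10)$, which was excluded in §6.1.

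This completes the proof of Theorem 1.1. ∎
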